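# Scaling limits of generalised causal quadrangulations: from the Brownian cactus to the Brownian sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** — We study the discrete model of generalised causal dynamical triangulations of Ambjørn & Budd. A pointed quadrangulation with $n$ faces receives a weight $g_n\le 1$ for each local maximum of the distance to its origin, which interpolates between causal and uniform quadrangulations. The number of local maxima is then of order $k_n=ng_n^{2/3}$. We prove that the rescaled metric spaces converge to the Brownian sphere as soon as $k_n\gg(\log n)^{12}$, and in particular for every fixed weight. When $1\ll k_n\ll(\log n/\log\log n)^4$, they converge instead to a tree, the Brownian cactus, although the distances to the origin have the same limit. The model is not invariant under moving the origin. In place of this symmetry we use two-sided estimates on horizontal distances and a property of almost Lipschitz curves in the Brownian sphere.

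## 1. Introduction

A quadrangulation is a finite connected multigraph drawn on the sphere, considered up to deformation, all of whose faces have degree $4$. Ours carry a root edge and a marked vertex, called the *origin*. Le Gall [LG13] and Miermont [Mie13] proved that a uniform quadrangulation with $n$ faces, with distances divided by $(8n/9)^{1/4}$, converges to the *Brownian sphere*.

The *causal dynamical triangulations* (CDT) of Ambjørn & Loll [AL98] form another classical model of random surfaces. The distance to the origin is regarded as a time, and its level lines are not allowed to split. For a quadrangulation, this means that the distance has a single local maximum. The geometry is then very different. The radius is of order $n^{1/2}$, and Curien, Hutchcroft, & Nachmias [CHN20] showed that horizontal distances at height $r$ in causal maps are $o(r)$, although they are $r^{1-o(1)}$.

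*Generalised CDT* [ALWZ07] interpolates between the two models by allowing splittings at a price. Ambjørn & Budd [AB13] discretised it by giving a weight $g$ to each local maximum, thought of as the tip of a "baby universe". They computed the statistics of the distance to the origin; see also [BFG14]. They also mapped these quadrangulations to general plane maps, whose faces correspond to the local maxima. Scaling limits of such maps have been obtained in the uniform case [BJM14], for Boltzmann weights [ABA21], and for bipartite maps with any diverging numbers of faces and vertices [KM23]. However, the bijection only preserves distances to the origin. To our knowledge, the limit of the weighted quadrangulations as metric spaces has remained open, even for fixed $g<1$.

In this paper we determine this limit when the number of local maxima diverges, except in a polylogarithmic window across which the limit changes. We first describe the method and then state the results.

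### 1.1. Horizontal distances and re-rooting

Once the labelled tree that codes a random map is known to converge, the usual way to identify the limit of the map is to move the origin to an independent uniform vertex, which leaves the law unchanged. Here the weight depends on the origin, so this is impossible. Our results show that the conclusion can actually fail. The limit depends on the cost of moving along a level line, which the limit of the labelled tree does not record.

We bound this cost from both sides, by refining the renormalisation and subadditivity arguments of [CHN20] until the errors are powers of a logarithm. If the cost is small, the level lines collapse and a tree remains. If it is large, we show that the limiting distance agrees with that of the Brownian sphere up to a logarithmic factor. To this end we follow a branch of the coding tree and view the level lines that it meets as a chain of loops. Each large loop is passed on its cheaper side and the small ones are treated together, as is done for looptrees in [CK14] and [Mar22, Section 7.2].

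The logarithmic factor is then removed by an argument which concerns the Brownian sphere alone. Miermont's proof [Mie13] also consists of a rough comparison followed by a study of geodesics, and we use one of his estimates. We further rely on the work of Miller & Qian [MQ20], on independence across concentric annuli in the spirit of [GM21], and on a telescoping argument from quantitative differentiation, see e.g. [AS14].

### 1.2. The weighted model and its limits

Let $g_n\in(0,1]$. Sample a rooted pointed quadrangulation $Q_n$ with $n$ faces with probability proportional to
$$g_n^{\,\#\{\text{local maxima of the distance to the origin}\}}.$$
We equip its vertex set with the graph distance $d$ and the uniform probability measure, and we denote the origin by $v_\star$. Define $p\in(0,1]$, $\ell$ and $\mu$, whose dependence on $n$ is left implicit, by
$$g_n=\frac{p^3(2+p)}{1+2p},\qquad \ell=\frac1p,\qquad \mu=1+p+p^2 .$$
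Our statements involve the two quantities
$$k_n=n\,g_n^{2/3}\qquad\text{and}\qquad a_n=\Big(\frac{2n(\ell+1)^2}{3\mu}\Big)^{1/4}.$$
Up to universal multiplicative constants, $k_n\asymp n/\ell^2$ and $a_n\asymp \ell k_n^{1/4}\asymp n^{1/2}k_n^{-1/4}$. When $g_n=1$, we have $a_n=(8n/9)^{1/4}$.

The number of local maxima is of order $k_n$, see Remark 3.5, and we always assume that $k_n\to\infty$.

Let $Z$ be the head of the Brownian snake driven by a normalised Brownian excursion. This process, the Brownian sphere $(\mathbb S,D^*)$ and the Brownian cactus are defined in Section 2.1. Convergence of spaces is in distribution for the Gromov–Hausdorff–Prokhorov topology.

**Theorem 1.** *Suppose that $k_n\to\infty$. Then the sequence $a_n^{-1}Q_n$ is tight, and $a_n^{-1}\max_v d(v_\star,v)$ converges in distribution to $\max Z-\min Z$.*

Our main result identifies the limit.

**Theorem 2.** *Suppose that $k_n\to\infty$.*

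1. *If $k_n/(\log n)^{12}\to\infty$, and in particular if $g_n$ is constant, then $a_n^{-1}Q_n$ converges to the Brownian sphere.*
2. *If $k_n(\log\log n/\log n)^4\to0$, then $a_n^{-1}Q_n$ converges to the Brownian cactus.*

Thus a polylogarithmic number of baby universes suffices to produce the Brownian sphere, whereas a slowly diverging number does not. We do not claim that the exponents $4$ and $12$ are optimal, and we do not identify the limits between the two regimes.

The first part relies on the following property.

**Theorem 3.** *Almost surely, the following holds for every $o\in\mathbb S$ and every curve $\gamma:[0,L]\to\mathbb S$. Suppose that $t\mapsto D^*(o,\gamma(t))$ is $1$-Lipschitz and that, for some $\beta>0$,*
$$D^*(\gamma(s),\gamma(t))\le |t-s|\log^\beta(1/|t-s|)$$
*whenever $|t-s|$ is small enough. Then $D^*(\gamma(0),\gamma(L))\le L$.*

### 1.3. Plan of the paper

In Section 2 we describe the labelled tree coding $Q_n$ as a two-type branching process. In Section 3 we prove that it converges to the Brownian snake and deduce Theorem 1. Section 4 contains the two bounds on horizontal distances. Section 5, which does not involve the discrete model, is devoted to Theorem 3. Finally, Theorem 2 is proved in Section 6.

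The letters $c$ and $C$ denote positive constants which may vary from line to line and never depend on $n$ or $g_n$.

## 2. Labelled trees with weighted local maxima

### 2.1. The bijection and the continuum objects

A *labelled tree* is a rooted plane tree with integer labels $L$, equal to $0$ at the root and varying by at most $1$ along each edge. We list its corners in contour order, extend the list periodically, and write $L(i)$ for the label of the $i$'th corner.

The *successor* of a corner is the first later corner with a smaller label. If there is none, the successor is an extra vertex $v_\star$ with label $\min L-1$. Joining each corner to its successor produces a pointed quadrangulation. Up to the orientation of the root edge, this is the Cori–Vauquelin–Schaeffer bijection. We have $d(v_\star,x)=L(x)-\min L+1$. Moreover, if $i\le j$ are corners of $x$ and $y$, then
$$L(x)+L(y)-2\min_{[\![x,y]\!]}L\;\le\; d(x,y)\;\le\; L(x)+L(y)-2\min_{[i,j]}L+2, \tag{2.1}$$
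where $[\![x,y]\!]$ is the branch of the tree between $x$ and $y$. See [LGM12, Section 5].

A vertex is a local maximum of the quadrangulation if and only if none of its neighbours in the tree has a larger label [AB13, Section 3]. Hence $Q_n$ is coded by a labelled tree $T_n$ with $n$ edges, with a weight $g_n$ for each such vertex. The law of $T_n$ is invariant under reflection. It is also invariant under re-rooting at the $i$'th corner, the labels being shifted accordingly. This operation moves the root edge of $Q_n$ but not its origin.

Let $\mathbf e$ be a normalised Brownian excursion and $\mathcal T$ the real tree that it codes. Given $\mathbf e$, let $Z$ be the centred Gaussian process with covariance $\min_{[s,t]}\mathbf e$. It is Hölder continuous with every exponent below $1/4$, and it defines a function on $\mathcal T$. For $s\le t$, set
$$D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\min_{[t,1]\cup[0,s]}Z\Big).$$
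Let $D^*$ be the largest pseudo-distance on $[0,1]$ which is bounded by $D^\circ$ and vanishes on pairs identified in $\mathcal T$. The quotient space, with the image of the Lebesgue measure, is the Brownian sphere $\mathbb S$. The function $Z-\min Z$ is the distance to a point of $\mathbb S$.

The Brownian cactus [CLGM13] is the real tree obtained in the same way from
$$D^{\mathrm c}(a,b)=Z_a+Z_b-2\min_{[\![a,b]\!]}Z,\qquad a,b\in\mathcal T .$$

### 2.2. A two-type branching process

Write $g=g_n$ and set
$$u=\frac1{2\mu},\qquad v=p^2u,\qquad t=(1+2p)u^2 .$$
Then $t=u(1-u-2v)$ and $gt=v(1-2u-v)$. These are the equations of [AB13] at their critical point.

We say that a vertex has type $\downarrow$ if its label is smaller than that of its parent, and type $\uparrow$ otherwise. Let $\omega_{-1}=u$ and $\omega_0=\omega_1=v$. Consider the branching process in which the label increments from a vertex to its children form the list $(e_1,\dots,e_j)$ with probability
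$$\frac tu\prod_i\omega_{e_i}\quad\text{for type }\downarrow,\qquad\qquad \frac tv\,g^{\mathbf 1\{\text{no }e_i\text{ equals }1\}}\prod_i\omega_{e_i}\quad\text{for type }\uparrow .$$
Let $\mathbb P^\downarrow$ and $\mathbb P^\uparrow$ be the laws of the resulting labelled tree $T$, according to the type given to the root. Let $|T|$ be its number of vertices.

Under $\mathbb P^\uparrow$, a given finite tree has probability $v^{-1}t^{|T|}g^{\#\text{local maxima}}$. Therefore $T_n$ has the law $\mathbb P^\uparrow(\,\cdot\mid|T|=n+1)$.

Our calculations use the decomposition at the first child.

- For type $\downarrow$, the first increment is $-1,0,1$ with respective probabilities $u,v,v$. The remaining children are distributed as for type $\downarrow$.
- For type $\uparrow$, these probabilities are $u,v,u$. The remaining children are distributed as for type $\uparrow$ in the first two cases, and as for type $\downarrow$ in the third.

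### 2.3. Clusters

Cut the edge between each vertex of type $\downarrow$ and its parent, and call the pieces *clusters*. Let $S$ be the number of vertices in the cluster of the root, and $N$ its number of child clusters. We regard the labels in a cluster, and the positions of its children, as part of the cluster. Under $\mathbb P^\downarrow$, the clusters form a Galton–Watson tree with a single type.

**Lemma 2.1.** *The tree $T$ is almost surely finite, and the following holds.*

1. *We have $\mathbb E^\downarrow[N]=1$, $\operatorname{Var}^\downarrow(N)=6$, $\mathbb E^\downarrow[S]=\mu$ and $\mathbb E^\uparrow[N]=\ell$. Also $\mathbb P^\downarrow(S=1,N=j)\ge6^{-j-1}$.*
2. *For $q\ge2$, we have $\mathbb E^\uparrow[(S+N)^q]\le C_q\ell^q$ and $\mathbb E^\downarrow[(S+N)^q]\le C_q\ell^{q-2}$.*
3. *Bias the root cluster under $\mathbb P^\downarrow$ by $N$. Let $\widehat S$ be its size and $\xi$ the label of the root of a uniform child cluster. Then $\mathbb E[\xi]=0$, $\mathbb E[\xi^2]=\ell+1$, $|\xi|\le\widehat S$, and $\mathbb E[\widehat S^q]\le C_q\ell^{q-1}$ for $q\ge1$.*

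*Proof.* The functions $A=\mathbb E^\downarrow[x^Sy^N]$ and $B=\mathbb E^\uparrow[x^Sy^N]$ form the smallest nonnegative solution of
$$2\mu A=(1+2p)x+yA+2p^2AB,\qquad 2\mu B=p(2+p)x+yB+p^2B^2+AB .$$
At $x=y=A=B=1$, the Jacobian of the right-hand sides in $(A,B)$ maps $(1,\ell)$ to $(2\mu-1,2\mu\ell-1)$. So the clusters are subcritical, and hence finite. Differentiating gives the moments in (1), and $T$ is finite because $\mathbb E^\downarrow[N]=1$. Moreover $\mathbb P^\downarrow(S=1,N=j)=(1+2p)u^{j+1}$.

For $x=y=1+p/100$, the values $A=1+p/20$ and $B=21/20$ make each right-hand side smaller than the corresponding left-hand side. Thus $\mathbb E^\uparrow[(1+p/100)^{S+N}]\le21/20$, which gives the first bound in (2). The second bound follows, because a root of type $\downarrow$ has a geometric number of children with mean at most $1$, each of type $\uparrow$ with probability at most $2p^2$.

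Finally, let $\alpha(z)$ and $\beta(z)$ be the expectations, under $\mathbb P^\downarrow$ and $\mathbb P^\uparrow$, of the sum of $z^{L}$ over the roots of the child clusters. Then
$$(1+2p)\alpha=z^{-1}+p^2(1+z)\beta\qquad\text{and}\qquad(1+2p-z)\beta=z^{-1}+\alpha .$$
Hence
$$\mathbb E[z^\xi]=\alpha(z)=\frac1z\cdot\frac{1+p-(1-p)z}{1+3p-(1+p)z},$$
which has mean $0$ and variance $\ell+1$. The last bound in (3) follows from (2). ∎

### 2.4. Exit points

For $h\ge1$, an *exit point at depth $h$* is a vertex with label $-h$ whose strict ancestors all have larger labels. We list these points in contour order and denote their number by $X_h$. The *exit subtree* of such a point consists of the point and its descendants. To *prune at depth $h$* is to delete the strict descendants of these points.

Given the pruned tree, the exit subtrees are independent with law $\mathbb P^\downarrow$, up to a shift of labels. In particular the exit points form a Galton–Watson process indexed by the depth.

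The next formulae are the critical case of the exact solution of [AB13].

**Lemma 2.2.** *For every integer $r\ge0$,*
$$\pi(r):=\mathbb P^\downarrow(\min L\le-r)=\frac{\ell+1}{(r+1)(r+\ell+1)},\qquad \mathbb P^\uparrow(\min L\le-r)=\frac{\ell(\ell+1)}{(r+\ell)(r+\ell+1)} .$$
*Consequently $\mathbb E^\downarrow[X_h]=1$ and $\mathbb E^\uparrow[X_h]=\ell$.*

*Proof.* The complementary probabilities $\alpha_r$ and $\beta_r$ vanish at $r=0$ and satisfy, for $r\ge1$,
$$2\mu\alpha_r=1+2p+\alpha_r(\alpha_{r-1}+p^2\beta_r+p^2\beta_{r+1}),$$
$$2\mu\beta_r=p(2+p)+\beta_r(\alpha_{r-1}+p^2\beta_r)+\alpha_r\beta_{r+1}.$$
Since the tree is finite, iterating this system shows that it has only one solution with values in $[0,1]$. The stated expressions solve it, by substitution. Finally $\mathbb E[(1-\pi(r))^{X_h}]=\mathbb P(\min L>-r-h)$ under either law, and letting $r\to\infty$ gives the means. ∎

Set
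$$\lambda(r)=-\log(1-\pi(r))=\log\Big(1+\frac{\ell+1}{r(r+\ell+2)}\Big).$$
By a *random forest* we mean a list of independent trees with law $\mathbb P^\downarrow$. The total number $X_h$ of exit points in a random forest of $m$ trees satisfies
$$\mathbb E[e^{-\lambda(r)X_h}]=e^{-m\lambda(r+h)},\qquad r\ge1. \tag{2.2}$$

**Lemma 2.3.** *Consider a random forest of $m$ trees.*

1. *For $h\ge1$ and $\delta\in(0,1)$, we have $\mathbb P(X_h\le(1-\delta)m)\le\exp(-cm\min\{\delta^2/h,\ \ell\delta^3/h^2\})$.*
2. *There is $c_0\in(0,1)$ such that $\mathbb E[(m-X_h)^+]\ge c_0\sqrt{mh}$ whenever $1\le h\le m\le\ell$.*

*Proof.* The function $r^2\lambda(r)$ is nondecreasing. So for $r=\lceil4h/\delta\rceil$ we have $\lambda(r+h)\ge(1-\delta/2)\lambda(r)$. By (2.2) and Markov's inequality, the probability in (1) is at most $e^{-m\delta\lambda(r)/2}$. It remains to note that $\lambda(r)\ge\pi(r)\ge c\min\{1/r,\ell/r^2\}$.

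For (2), take $r=4\lceil\sqrt{mh}\rceil$ and $Y=\lambda(r)(m-X_h)$. We have $-\lambda'(x)\asymp x^{-2}$ on $[1,5\ell]$, and $\lambda(r/4)\ge2\lambda(r)$. Hence (2.2) gives $\mathbb E[e^Y]\ge1+c$ and $\mathbb E[e^{2Y}]\le C$. Since $e^Y-1\le e^Y\sqrt{Y^+}$, the Cauchy–Schwarz inequality yields $\mathbb E[Y^+]\ge c$. We conclude with $\lambda(r)\le1/r$. ∎

## 3. Invariance principle for the labels

Let $L^n(i)$ be the label of the $i$'th corner of $T_n$, and let $H^n(i)$ be the generation of its cluster in the tree of clusters. Set $n'=n/\mu$ and $b_n=\sqrt{2n'/3}$, so that $a_n^2=(\ell+1)b_n$.

**Proposition 3.1.** *Suppose that $k_n\to\infty$. Then*
$$\big(b_n^{-1}H^n(2nt),\ a_n^{-1}L^n(2nt)\big)_{t\in[0,1]}\longrightarrow(\mathbf e,Z)$$
*in distribution for the uniform topology. Moreover the largest cluster of $T_n$ has size $o(a_n)$ in probability.*

The displacements are only centred on average over the children, as in [Mck08], and their law varies with $n$. We therefore give a proof, first for an infinite forest and then under the conditioning.

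### 3.1. The infinite forest

List the clusters of an infinite random forest in depth-first order. They are i.i.d. Let $S_i$, $N_i$, $H_i$ and $L_i$ be respectively the size, the number of children, the generation and the root label of the $i$'th cluster. Let $W_i=\sum_{j<i}(N_j-1)$ be the Łukasiewicz path.

**Lemma 3.2.** *The processes $(W_{n't}/\sqrt{6n'},\,H_{n't}/b_n,\,L_{n't}/a_n)_{t\ge0}$ converge in distribution, locally uniformly. The limit consists of a standard Brownian motion $B$, the reflected process $B-\inf B$, and the head of the Brownian snake driven by the latter.*

*Proof.* **Heights.** The walk converges because $\mathbb E[N_0^3]\le C\ell=o(\sqrt n)$. By [DLG02, Theorem 2.3.1 and Corollary 2.5.1], where the offspring law may vary, the height process converges jointly with it under the following condition: for each $\delta>0$, the probability that the first $\lfloor\sqrt{6n'}\rfloor$ trees all have height below $\delta b_n$ stays bounded away from $0$.

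Here $\mathbb E[s^{N_0}]\ge s+\mathbb P(N_0=2)(1-s)^2$ on $[0,1]$. So a tree survives $h$ generations with probability at most $C/h$, and the condition holds.

**Ancestral lines.** Read the clusters backwards from a fixed index $i$, extending them to an infinite i.i.d. sequence. The ancestors of $i$ occur at the weak ascending ladder times of the reversed walk, and these times cut the sequence into i.i.d. pieces.

The cluster that ends a piece, together with the child leading to $i$, has the law described in Lemma 2.1(3). Indeed, before its first ladder time, the walk visits each nonpositive level once on average, see [LG05, Section 1.3]. By duality and Kemperman's formula, a piece is longer than $m$ with probability $\mathbb E[W_m^-]/m$. This is at least $c/\sqrt m$, because the steps $-1$ and $1$ both have probability at least $c$.

By Lemma 2.1(3), the sum of the first $\lfloor sb_n\rfloor$ displacements, divided by $a_n$, converges to a Brownian motion indexed by $s$. The limit of the reversed walk is a function of the limiting Poisson process of long pieces. The two limits are independent, being the Gaussian and the Poissonian part of a limit of sums of i.i.d. terms.

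Apply this to the independent stretches between fixed times $n't_1<\dots<n't_q$. Each ancestral line is obtained by cutting the previous one at the minimum of $H$ in between, and appending the ladder clusters of the new stretch in reverse order. This is the Markovian description of the Brownian snake. Hence the finite-dimensional marginals converge.

**Tightness.** Fix $q>4$ and indices $i<j=i+m$. Let $K$ be the number of strict ancestors of $j$ with index at least $i$. Let $K'$ be the number of strict ancestors of $i$ which are not ancestors of $j$. Thus $H_j-H_i=K-K'$.

The variable $K+1$ is a stopping time for the pieces read from $j$, and $\mathbb P(K\ge x)\le e^{-cx/\sqrt m}$. The variable $K'+1$ is at most the first time at which the ladder heights read from $i$ exceed the independent quantity $W_i-\min_{[i,j]}W$. This quantity has $L^q$ norm at most $C\sqrt m$, since the steps are at least $-1$ and have variance $6$. Each ladder step is positive with probability at least $c$. So both stopping times have $L^q$ norm at most $C\sqrt m$.

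Now $L_j-L_i$ is a sum of $K$ displacements, minus a sum of $K'$ displacements, plus a correction bounded by twice the size of the $(K'+1)$'th ancestor of $i$. The Burkholder–Rosenthal inequality gives, for $m\ge\ell^2$,
$$\mathbb E|L_j-L_i|^q\le C\big((\ell\sqrt m)^{q/2}+\ell^{q-1}\sqrt m\big)\le Ca_n^q(m/n)^{q/4}.$$
Kolmogorov's criterion therefore applies on the grid of mesh $m=\lceil\ell^2\rceil$.

It remains to control $L$ inside a cell $[i,i+m]$ of this grid. There, $\max_j|L_j-L_i|$ is at most the sum of three terms:

- the maximum of $K$ over $j\in[i,i+m]$;
- the sum of $S_j-1$ over the cell;
- twice the total size of the first $K'+1$ ancestors of $i$, where $K'$ is taken at $j=i+m$.

Each term has $L^q$ norm at most $C\ell$. For the first, apply chaining to the bound $\|H_j-H_i\|_q\le C\sqrt{j-i}$. For the other two, use Lemma 2.1, the bound $\mu-1\le2/\ell$ and the Burkholder–Rosenthal inequality again.

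So the probability that one of the first $Ck_n$ cells has oscillation above $\varepsilon a_n$ is $O(k_n^{1-q/4})$, which tends to $0$. ∎

Similarly, the largest of the first $Cn$ clusters has size $o(a_n)$. Also $\sum_{j<i}S_j=\mu i+o(n)$ uniformly in $i\le Cn$. The contour reaches the root of cluster $i$ at time $2\sum_{j<i}S_j$, up to an error controlled by the total size of its ancestors and the number of previous trees. This error is $o(n)$.

Before reaching cluster $i+1$, the contour only visits cluster $i$ and its ancestors within $o(b_n)$ generations. Their labels are $L_i+o(a_n)$, because the limiting snake is a continuous function on its tree. Therefore Lemma 3.2 also holds for the contour processes at time $2nt$.

### 3.2. Conditioning on the size

Let $\Phi_x(m)$ be the probability that a random forest of $x$ trees has $m$ vertices.

**Lemma 3.3.** *We have $\Phi_x(m)\le C/m$ for all $x,m\ge1$. If $x/\sqrt{6n'}\to y>0$ and $m/n\to s>0$, then*
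$$n\Phi_x(m)\longrightarrow y(2\pi s^3)^{-1/2}e^{-y^2/(2s)} .$$
*Finally,*
$$\mathbb P^\uparrow(|T|=n+1)\sim\frac{\ell}{n\sqrt{6n'}\sqrt{2\pi}} .$$

*Proof.* For $|\theta|\le\pi$, let $\varphi(\theta)$ and $\psi(\theta)$ be the characteristic functions of $|T|$ under $\mathbb P^\downarrow$ and $\mathbb P^\uparrow$. Then
$$\varphi=\mathbb E^\downarrow[e^{\mathrm i\theta S}\varphi^N]\qquad\text{and}\qquad\psi=\mathbb E^\uparrow[e^{\mathrm i\theta S}\varphi^N].$$

Write $\varphi=\rho e^{\mathrm i\alpha}$ with $|\alpha|\le\pi$. Isolating the events $\{S=1,N=0\}$ and $\{S=1,N=1\}$, we get
$$\rho\le\mathbb E^\downarrow[\rho^N]-c\rho\alpha^2\le\rho+3(1-\rho)^2-c\rho\alpha^2 .$$
Hence $|1-\varphi|\le C(1-\rho)$. Next,
$$1-\mathbb E^\downarrow[e^{\mathrm i\theta S}]=\mathbb E^\downarrow[(e^{\mathrm i\theta S}-1)(\varphi^N-1)]+\mathbb E^\downarrow[\varphi^N]-\varphi .$$
The left-hand side has modulus at least $c|\theta|$, because $\mathbb E^\downarrow[S^2]\le C$ and $\mathbb P^\downarrow(S=1)\ge c$. The right-hand side has modulus at most $C|\theta||1-\varphi|+3|1-\varphi|^2$. We conclude that
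$$1-|\varphi(\theta)|\ge c\sqrt{|\theta|}. \tag{3.1}$$

We also have $|1-\mathbb E^\downarrow[Ne^{\mathrm i\theta S}\varphi^{N-1}]|\ge2\mathbb P^\downarrow(N=2)(1-\rho)$. Implicit differentiation then gives $|\varphi'|\le C|\theta|^{-1/2}$ and $|\varphi''|\le C|\theta|^{-3/2}$. Using $N\rho^{N-1}\le1/(1-\rho)$, we deduce
$$|\psi'|\le C\ell|\theta|^{-1/2}\qquad\text{and}\qquad|\psi''|\le C\ell|\theta|^{-3/2}+C\ell^2. \tag{3.2}$$

The first claim follows from $m\Phi_x(m)\le\int x|\varphi|^{x-1}|\varphi'|\,\mathrm d\theta\le C$.

By Section 3.1, the size of a random forest of $\lfloor\sqrt{6n'}\rfloor$ trees, divided by $n$, converges to a Brownian hitting time. Thus $\sqrt{6n'}(1-\varphi(\theta/n))\to\sqrt{-2\mathrm i\theta}$. The second claim follows by Fourier inversion, with (3.1) providing the domination.

By Lemma 2.1, the function $\ell^{-1}\sqrt{6n'}(1-\psi(\theta/n))$ has the same limit. Let $\chi$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Split the Fourier coefficient of $\psi-1$ of order $n+1$ according to $1=\chi(n\theta/A)+(1-\chi(n\theta/A))$.

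By (3.2) and two integrations by parts, the second part is at most $Cn^{-2}(\ell\sqrt{n/A}+\ell^2)$. The first part, multiplied by $n\sqrt{6n'}/\ell$, converges to
$$-\frac1{2\pi}\int e^{-\mathrm i\theta}\chi(\theta/A)\sqrt{-2\mathrm i\theta}\,\mathrm d\theta .$$
This tends to $(2\pi)^{-1/2}$ as $A\to\infty$, because $\sqrt{-2\mathrm i\theta}=\int_0^\infty(1-e^{\mathrm i\theta s})(2\pi s^3)^{-1/2}\mathrm ds$. Since $\ell=o(\sqrt n)$, the last claim follows. ∎

*Proof of Proposition 3.1.* Let $\mathbf N$ be the excursion measure of the limit in Lemma 3.2. Under $\mathbf N$, the duration $\sigma$ has density $(2\pi s^3)^{-1/2}$. Fix $\varepsilon\in(0,1/2)$ and let $m=\lfloor(1-\varepsilon)n'\rfloor$.

Extract from the forest its first tree with more than $m$ clusters. This shows that $\sqrt{6n'}\,\mathbb P^\downarrow$, restricted to such trees, converges after rescaling to $\mathbf N(\,\cdot\,;\sigma>1-\varepsilon)$.

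The same holds for $\ell^{-1}\sqrt{6n'}\,\mathbb P^\uparrow$. Indeed, the root cluster has $\ell$ children on average, and $(S+N)/\ell$ has bounded moments. So one of the $N$ subtrees is large, while the root cluster and the $o(\sqrt n)$ other subtrees are negligible.

Given the first $m$ clusters, the probability that $|T|=n+1$ is $\Phi_x(m')$, where $x$ is the number of unexplored subtrees and $m'$ the number of missing vertices. Let $F\ge0$ be a bounded continuous function of the rescaled processes associated with these clusters, including their cumulated and maximal sizes. By Lemma 3.3, the lower limit of the expectation of $F$ for $T_n$ is at least
$$\sqrt{2\pi}\ \mathbf N\Big[F\cdot\mathbf e_{1-\varepsilon}(2\pi\varepsilon^3)^{-1/2}e^{-\mathbf e_{1-\varepsilon}^2/(2\varepsilon)};\ \sigma>1-\varepsilon\Big].$$
This is the expectation of $F$ for the normalised excursion and its snake. Both sides are probability measures, so the convergence holds on $[0,1-\varepsilon]$. Invariance under reflection gives the tightness and the bound on clusters in the rest of the contour. ∎

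The following corollary transfers estimates from $\mathbb P^\uparrow$ to $T_n$. It follows from the branching property at the exit points and Lemma 3.3.

**Corollary 3.4.** *Let $E$ be an event which depends only on the tree pruned at depth $h$. For $n$ large and every $\delta>0$, the probability that $T_n\in E$ and that its exit subtrees at depth $h$ contain at least $\delta n$ vertices is at most*
$$C\frac{\sqrt n}{\delta\ell}\,\mathbb P^\uparrow(E).$$

**Remark 3.5.** Under $\mathbb P^\downarrow$, the root cluster contains a local maximum of type $\uparrow$ as soon as $S\ge2$, which has probability of order $p^2$. The decomposition at the first child shows that it contains $p^2(2+p)/(1+p)$ of them on average. Including this count in the previous proof shows that $Q_n$ has of order $k_n$ local maxima, in probability. We shall not use this fact.

### 3.3. From labels to quadrangulations

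Let $D_n(s,t)$ be $a_n^{-1}$ times the distance in $Q_n$ between the corners $\lfloor2ns\rfloor$ and $\lfloor2nt\rfloor$. We follow the classical argument of [LG07, Section 3].

By Proposition 3.1 and the upper bound in (2.1), the sequence $D_n$ is tight, with continuous limits. Take a subsequence along which it converges to a pseudo-distance $D$, jointly with the processes of Proposition 3.1. By Skorokhod's theorem, we assume from now on that this convergence is almost sure.

Two corners with $H^n(i)=H^n(j)=\min_{[i,j]}H^n$ belong to the same cluster, so they are at distance $o(a_n)$. Hence $D$ vanishes on pairs identified in $\mathcal T$. Moreover, branches of $T_n$ converge, with their labels, to branches of $\mathcal T$. Thus (2.1) yields
$$D^{\mathrm c}\le D\le D^*. \tag{3.3}$$

The height of $T_n$ is $o(a_nb_n)=o(n)$. So the first $i$ corners visit $i/2+o(n)$ distinct vertices, uniformly in $i$. Along the subsequence, $a_n^{-1}Q_n$ therefore converges to $[0,1]/\{D=0\}$, equipped with $D$ and the image of the Lebesgue measure. As a limit of rescaled graphs, this space is geodesic.

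This proves Theorem 1, since the radius of $Q_n$ equals $\max L^n-\min L^n+1$. Theorem 2 amounts to saying that $D$ equals one or the other bound in (3.3).

## 4. Horizontal distances

### 4.1. A lower bound

Consider a path in the quadrangulation which avoids $v_\star$ and whose labels are at most $-h\le-1$. Each of its vertices lies in an exit subtree at depth $h$.

To keep track of winding, we unroll the periodic contour. Each vertex other than the root then has one copy per period, and the exit points at depth $h$ form a bi-infinite ordered sequence. Our path lifts to the unrolled graph. We say that it *crosses* a list of consecutive exit points if this list lies strictly between the two exit points from which its ends descend.

Given positive integers $m_0,m_1,\dots$, we define by induction when a list of $m_j$ consecutive exit points at depth $h$ is *$j$-solid*.

- It is $0$-solid if one of its subtrees reaches the label $-h-4$.
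- For $j\ge1$, it is $j$-solid if the following holds for each $e\in\{0,2^j,2\cdot2^j,3\cdot2^j\}$. At least $2m_{j-1}$ exit points at depth $h+e$ descend from the list. The first $m_{j-1}$ of them form a $(j-1)$-solid list, and so do the next $m_{j-1}$.

This property depends only on the tree pruned at depth $h+6\cdot2^j$.

**Lemma 4.1.** *A path of length at most $2^j$ with labels in $(-h-2^{j+2},-h]$ cannot cross a $j$-solid list at depth $h$.*

*Proof.* The corners that lie between a corner and its successor have labels at least equal to that of the former. This proves the case $j=0$.

For $j\ge1$, choose $e$ as in the definition so that the largest label on the path lies in $(-h-e-2^j,-h-e]$. All the labels of the path then lie in $(-h-e-2^{j+1},-h-e]$. If the path crosses the list, it also crosses the two $(j-1)$-solid lists at depth $h+e$. Wherever its middle vertex is, one of its two halves crosses one of these lists. This contradicts the induction hypothesis. ∎

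**Lemma 4.2.** *Let $A\ge1$ and $R=2^J$, with $J\ge1$ and $R\ge\ell J^3$. One can choose $m_0,\dots,m_J$ with $m_J\asymp AR^2/\ell$ so that the roots of a random forest of $m_J$ trees form a $J$-solid list with probability at least $1-Ce^{-cA}$.*

*Proof.* Set $m_0=\lceil AR/\ell\rceil$ and, for $1\le j\le J$,
$$\delta_j=\tfrac12\max\{1/J,\,2^{-(J-j)/4}\},\qquad m_j=\lceil2m_{j-1}/(1-\delta_j)\rceil .$$
Since $\sum_j\delta_j\le C$, we have $m_j\asymp2^jAR/\ell$.

Let $q_j$ be the probability that $m_j$ independent trees do not form a $j$-solid list. Then $q_0=(1-\pi(4))^{m_0}\le e^{-cAJ^3}$. By Lemma 2.3(1),
$$q_j\le8q_{j-1}+3\exp\big(-cA\min\{\delta_j^2R/\ell,\ \delta_j^32^{J-j}\}\big)\le8q_{j-1}+3e^{-cA(J-j+1)} .$$
Hence $q_J\le3\sum_{i\ge0}8^ie^{-cA(i+1)}$. This proves the claim for large $A$, and the remaining values are covered by enlarging $C$. ∎

Cut the exit points at depth $h$ into consecutive blocks of $m_J$ points, the last block being possibly incomplete. Call an exit point *deep* if its subtree reaches the label $-h-R$. We say that the depth $h$ is *$(R,A)$-regular* if every complete block is $J$-solid and every block has at most $C_1A$ deep points.

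The number of deep points in a block is binomial, with mean at most $m_J\pi(R)\le CA$. So for a suitable constant $C_1$, each block fails with conditional probability at most $Ce^{-cA}$. By Lemma 2.2, for $h\ge R$,
$$\mathbb P^\uparrow(h\text{ is not regular})\le Ce^{-cA}\Big(\frac{\ell}{m_J}+\mathbb P^\uparrow(X_h>0)\Big)\le Ce^{-cA}\frac{\ell^2}{R^2}. \tag{4.1}$$

**Corollary 4.3.** *Suppose that $h$ is $(R,A)$-regular. Consider a path avoiding $v_\star$, of length at most $R$ and with labels in $(-h-4R,-h]$. Suppose that its ends descend from distinct exit points at depth $h$. Then one of the two cyclic arcs strictly between these exit points contains at most $3C_1A$ deep points.*

*Proof.* The lifted path crosses one of the two arcs. By Lemma 4.1 this arc contains no complete block, so it meets at most three blocks. ∎

### 4.2. An upper bound

Let $f$ be a finite list of labelled trees. Concatenate their contours, each of which starts and ends at its root. Then append a chain of new vertices with labels $0,-1,-2,\dots$, and join every corner to its successor. The *width* $w(f)$ is the graph distance between the first root and the new vertex with label $0$. The empty list has width $0$.

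Suppose that $f$ is a list of consecutive exit subtrees of a larger forest or tree. Send the appended chain to the chain of successors of the next exit point, stopped at $v_\star$ in the case of a tree. This map does not increase distances. The same holds for consecutive trees in a forest.

A single tree has width at most $2$, as one sees from the last corner of its root. Write $f^{(h)}$ for the list of exit subtrees of $f$ at depth $h$. We obtain
$$w(f_1f_2)\le w(f_1)+w(f_2),\qquad w(f)\le2\,\#f,\qquad w(f)\le2h+w(f^{(h)}). \tag{4.2}$$

The width of $m$ trees depends only on these trees pruned at depth $m+1$. Indeed, a shortest path has labels at least $-m$, whereas an edge entering or leaving an exit subtree at depth $m+1$ has an end with a smaller label.

**Lemma 4.4.** *For $\ell$ large, there exists $m\le\ell$ such that a random forest of $m$ trees has expected width at most $Cm\log\log\ell/\log\ell$.*

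*Proof.* Suppose that $m$ trees have expected width at most $\varepsilon m$, where $\varepsilon\le2$. Cut a random forest $f$ of $x$ trees into blocks of $m$ trees. Their widths are independent and lie in $[0,2m]$. So (4.2) gives
$$\mathbb E[(w(f)-\varepsilon x)^+]\le2m+\sqrt{xm}.$$

Now take a random forest $f$ of $M\le\ell$ trees, and $h\le M$. Apply this bound both to $f$ and to $f^{(h)}$, and keep the better of the two estimates for $w(f)$. Since $\mathbb E[X_h]=M$, Lemma 2.3(2) yields
$$\mathbb E[w(f)]\le\varepsilon\,\mathbb E[\min\{M,X_h\}]+2h+4m+2\sqrt{Mm}\le\varepsilon M-c_0\varepsilon\sqrt{Mh}+2h+4m+2\sqrt{Mm}.$$
Choose $M=\lceil Cm/\varepsilon^4\rceil$ with $C$ large, and $h=\lceil(c_0\varepsilon/8)^2M\rceil$. The right-hand side is then at most $(\varepsilon-c_0^2\varepsilon^2/16)M$.

Start from $m=1$ and $\varepsilon=2$, and iterate as long as $M\le\ell$. After $j$ steps we have $\varepsilon\asymp1/j$ and $\log m\le Cj\log(j+1)$. So at least $c\log\ell/\log\log\ell$ steps can be performed. ∎

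## 5. Almost Lipschitz curves in the Brownian sphere

This section proves Theorem 3. We show that a counterexample would look like a geodesic at all but boundedly many scales around one of its points. The distance to $o$ would vary along this geodesic at a speed bounded away from $1$. We first rule out such geodesics, and then rule out their approximations at many scales around every point.

### 5.1. Combs

Let $(\zeta_i)$ be i.i.d. points sampled from the volume measure of $\mathbb S$. Any two of them are joined by a unique geodesic [LG10]. We use three further almost sure facts.

- **(G1)** If a sequence of geodesics converges uniformly to a nontrivial geodesic, then all but finitely many of them contain its midpoint [MQ20, Theorem 1.1].
- **(G2)** Every nontrivial geodesic shares a nontrivial segment with the geodesic between some $\zeta_i$ and $\zeta_j$ [MQ20, Theorem 1.7].
- **(G3)** Let $i,j,k$ be distinct and let $\Gamma$ be the geodesic from $\zeta_i$ to $\zeta_j$. The set of points $x\in\Gamma$ such that every geodesic from $x$ to $\zeta_k$ meets $\Gamma$ only at $x$ has Hausdorff dimension less than $1$. This is proved in [Mie13, Section 2.3] with the origin in place of $\zeta_k$, which is equivalent by the re-rooting invariance of $\mathbb S$ [LG10].

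Fix $\kappa\in(0,1)$. A *comb of order $N$ and size $l$*, starting at $x_0$, is a family of points $(x_i,y_i)_{0\le i\le N}$ such that, for all $i$ and $j$,
$$D^*(x_0,x_N)=l,\qquad D^*(x_{i-1},x_i)\le\Big(1+\frac1N\Big)\frac lN,$$
$$D^*(x_i,y_i)=l,\qquad D^*(x_j,y_i)\ge l-\kappa|i-j|\frac lN .$$

**Lemma 5.1.** *Almost surely, for every $\varepsilon>0$, the combs of size at least $\varepsilon$ have bounded order.*

*Proof.* Otherwise, compactness provides a geodesic $P$ of length $l>0$ with the following property. For every $x\in P$ there is a point $y$ with $D^*(x,y)=l$ and
$$D^*(x',y)\ge l-\kappa D^*(x,x')\qquad\text{for all }x'\in P. \tag{5.1}$$

Take a segment of $P$ as in (G2). Choose $x$ in its interior and outside the countably many sets of (G3), and let $y$ be the associated point. For each $k\ne i,j$, some geodesic from $x$ to $\zeta_k$ meets $\Gamma$ a second time. Replacing its initial part by a segment of $\Gamma$, we obtain a geodesic $G_k$ which starts along $P$.

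Choose a subsequence along which $\zeta_k\to y$ and $G_k$ converges to a geodesic from $x$ to $y$. By (G1), some $G_k$ contains the midpoint $z$ of this limit. Let $x'\ne x$ be a point of $P\cap G_k$ close to $x$. Then
$$D^*(x',y)\le D^*(x',z)+D^*(z,y)=l-D^*(x,x'),$$
which contradicts (5.1). ∎

### 5.2. Many good scales around every point

We recall the reverse metric exploration, from [MS21] and [MQ20, Section 2]. Let $\mathbf M$ be the $\sigma$-finite law of the Brownian sphere with free volume, marked at two independent uniform points $x$ and $y$.

The *filled ball* of radius $\rho<D^*(x,y)$ is obtained by adding to the closed ball centred at $x$ all the components of its complement which do not contain $y$. Its boundary lies at distance $\rho$ from $x$. Let $Y_s$ be the boundary length of the filled ball of radius $D^*(x,y)-s$. We need the following properties.

- We have $\mathbf M(Y_s>0)=cs^{-2}$, and $\mathbf M[Y_s]$ is a finite constant.
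- After any positive time, $Y$ is a $3/2$-stable continuous-state branching process, absorbed at time $D^*(x,y)$. It is a martingale with no negative jump.
- At a stopping time $s$ of the exploration, the filled ball with its internal metric is conditionally independent of the explored region given $Y_s$. Its conditional law depends only on $Y_s$, and multiplying $Y_s$ by $b^2$ multiplies distances by $b$.

**Lemma 5.2.** *There exist $c_\kappa>0$ and $N_\kappa\ge1$ such that the following holds almost surely for all $r$ small enough. Consider any continuous curve from a point $z$ to a point at distance at least $r$ from $z$. There exist at least $c_\kappa\log(1/r)$ points $z_1,z_2,\dots$ on the curve, and numbers $w_k$, such that, with $d_k=D^*(z,z_k)$:*

1. *$r^{3/2}\le d_k\le r$, $\ d_{k+1}\le d_k/2$, and $c_\kappa d_k\le w_k\le3d_k$;*
2. *no comb of order at least $N_\kappa$ and size in $[w_k/100,w_k/30]$ starts within distance $w_k/10$ of $z_k$.*

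*Proof.* Write $\Lambda=\log(1/r)$. We first work under $\mathbf M$, on the event $\{Y_{r/4}>0\}$.

**Independent bands.** Let $s_0=r/4$. Let $s_{k+1}$ be the minimum of $s_k+\sqrt{Y_{s_k}}$ and the first time after $s_k$ at which $Y$ hits $Y_{s_k}/4$. Set
$$w_k=s_{k+1}-s_k,\qquad U_k=w_k/\sqrt{Y_{s_k}},\qquad\rho_k=D^*(x,y)-s_k .$$
The $k$'th *band* is the open region between the filled balls of radii $\rho_{k+1}$ and $\rho_k$. The bands, with their internal metrics divided by $\sqrt{Y_{s_k}}$, are i.i.d. jointly with $U_k$ and $Y_{s_{k+1}}/Y_{s_k}$.

By Jensen's inequality, $(Y_{s_{k+1}}/Y_{s_k})^{1/2}$ has mean $\vartheta<1$. Thus $Y_{s_k}\to0$, so that $\rho_k=\sum_{j\ge k}w_j$ and $\mathbf M[\rho_k]\le C\vartheta^k/r$. We may therefore fix $A$ such that, for $K=\lceil A\Lambda\rceil$,
$$\mathbf M(\rho_K>r^2)\le Cr^{100}. \tag{5.2}$$

All negative moments of $U_k$ are finite. To see this, start $Y$ from $1$. For a suitable constant $c$, the process $\exp(-(\theta^{-1/2}+c(s-s'))^{-2}Y_{s'})$ is a martingale in $s'\in[0,s]$. Take $\theta$ to be a small multiple of $s^{-2}$ and stop when $Y$ hits $1/4$. This gives $\mathbb P(U_k\le s)\le e^{-c'/s^2}$ for $s<1$.

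**Good bands.** Call the $k$'th band *good* if no comb of order at least $N$ and size in $[w_k/100,w_k/30]$ starts in it at distance at least $w_k/3$ from its boundary. Such a comb, with the geodesics between its points, stays within $w_k/5$ of its starting point. So goodness depends only on the internal metric of the band and on its width. By Lemma 5.1, its probability tends to $1$ as $N\to\infty$.

Since $w_k\le\sqrt{Y_{s_k}}\le2\sqrt{Y_{s_{k+1}}}$, we have
$$\log(\rho_k/\rho_{k+1})\le\log(1+w_k/w_{k+1})\le\log(1+2/U_{k+1}).$$
Let $V_k$ equal the right-hand side if the $k$'th band is not good or if $U_{k+1}<\varepsilon$, and let $V_k=0$ otherwise.

Every exponential moment of $V_k$ tends to $1$ as $N\to\infty$ and $\varepsilon\to0$. The $V_k$ with $k$ of a given parity are independent. By the Cauchy–Schwarz and Markov inequalities, we can thus fix $N=N_\kappa$ and $\varepsilon$ such that
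$$\mathbf M\Big(\sum_{k<K}V_k>\Lambda/100\Big)\le Cr^{100}. \tag{5.3}$$

Suppose that $D^*(x,y)\ge r/2$ and that neither of the events in (5.2) and (5.3) occurs. Consider the indices $k$ with $[\rho_{k+1},\rho_k]\subset[r^{7/5},r^{11/10}]$. For small $r$, the sum of $\log(\rho_k/\rho_{k+1})$ over these indices is at least $\Lambda/4$.

Discard the indices with $V_k>0$, and those with $\log(\rho_k/\rho_{k+1})\le1/(100A)$. The remaining terms sum to at least $\Lambda/5$, and each is at most $\log(1+2/\varepsilon)$. This leaves at least $c\Lambda$ good bands with $w_k\ge c\rho_k$. Their radii decrease at least geometrically.

**All curves at once.** Sample $\lceil r^{-9}\rceil$ uniform points. By the Hölder continuity of $Z$, they are $r^2$-dense for all small dyadic $r$. By the Borel–Cantelli lemma, the previous conclusion holds for all small dyadic $r$ and all pairs of sampled points at distance at least $r/2$.

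Given a curve as in the statement, choose $x$ and $y$ within $r^2$ of its two ends. For each retained band, the curve meets the boundary of the filled ball of radius $\rho_k-w_k/2$, at a point $z_k$. This point lies in the band, at distance at least $w_k/2$ from its boundary, which gives (2). Also $\rho_k/3\le D^*(z,z_k)\le2\rho_k$. Keeping one retained band out of a fixed number gives (1).

The exponents $7/5$ and $11/10$ leave room for constant factors. So the conclusion extends to all small $r$ and to every rescaled copy of the space, in particular to the one with unit volume. ∎

### 5.3. Proof of Theorem 3

We work on the event that Lemma 5.2 holds for all rational $\kappa$. Let $f=D^*(o,\cdot)$. If $\gamma$ visits $o$, then $D^*(\gamma(0),\gamma(L))\le f(\gamma(0))+f(\gamma(L))\le L$. We may thus assume that $\min f\circ\gamma>0$.

Suppose that the conclusion fails. Fix a rational $\kappa<1$ with $L\le\kappa^3D^*(\gamma(0),\gamma(L))$.

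**Step 1: a Lipschitz piece.** Define
$$\Theta(J)=\max_{t-s\ge2^{-J}}\frac{D^*(\gamma(s),\gamma(t))}{t-s}.$$
For large $J$ we have $\kappa^{-3}\le\Theta(J)\le J^\beta$. Hence $\Theta(2J)\le C_0\Theta(J)$ for infinitely many $J$, where $C_0=2^{\beta+1}$. Fix such a $J$, which will be taken large after all other parameters.

By halving if necessary, the maximum is attained on an interval with length in $[2^{-J},2^{1-J}]$. Cut this interval into $M=2^J$ equal parts. Let $\gamma_0,\dots,\gamma_M$ be the images of the subdivision points, and put $\gamma_i=\gamma_M$ for $i>M$. With $\delta=D^*(\gamma_0,\gamma_M)/M$, we have
$$D^*(\gamma_i,\gamma_{i+1})\le C_0\delta\qquad\text{and}\qquad|f(\gamma_i)-f(\gamma_{i+1})|\le\kappa^3\delta. \tag{5.4}$$

**Step 2: points from which the curve escapes linearly.** The sequence $F(i)=D^*(\gamma_0,\gamma_i)-\kappa\delta i$ goes from $0$ to $(1-\kappa)M\delta$. Its future minimum $\min_{i\le j\le M}F(j)$ can increase only at indices where it equals $F(i)$, and then by at most $C_0\delta$.

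So there are at least $2c_1M$ such indices $i<M$, where $c_1=(1-\kappa)/(2C_0)$. At least $c_1M$ of them satisfy $i\le(1-c_1)M$. For each of these,
$$D^*(\gamma_i,\gamma_j)\ge\kappa\delta(j-i)\qquad\text{for }i\le j\le M. \tag{5.5}$$

**Step 3: straightness at all but boundedly many scales.** Let $N_1$ be a large power of $2$, depending only on $\kappa$ and $C_0$. For $h$ a power of $2$, set $v_h(i)=D^*(\gamma_i,\gamma_{i+h})/(\delta h)$. For $N_1\le h\le M$, define
$$\Delta_h(i)=\frac1{N_1}\sum_{e=0}^{N_1-1}\big(v_{h/N_1}(i+eh/N_1)-v_h(i)\big)^2 .$$
By the triangle inequality, the average of the numbers $v_{h/N_1}(i+eh/N_1)$ is at least $v_h(i)$. Therefore $\Delta_h(i)$ is at most the average of their squares minus $v_h(i)^2$.

Let $E_h=\sum_{i\ge0}v_h(i)^2$, which is at most $C_0^2M$. Then $\sum_i\Delta_h(i)\le E_{h/N_1}-E_h$, and the sum over $h$ telescopes. Hence one of the indices $i$ from Step 2 satisfies
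$$\sum_h\Delta_h(i)\le C_0^2c_1^{-1}\log_2N_1. \tag{5.6}$$
This bound does not depend on $J$.

**Step 4: a forbidden comb.** Join $\gamma_i,\dots,\gamma_M$ by geodesics. Apply Lemma 5.2 to this curve, with $z=\gamma_i$ and $r=\kappa c_1M\delta$. Note that $r\to0$ and $\delta=o(r^{3/2})$ as $J\to\infty$.

Let $h_k$ be the power of $2$ in $[4d_k/(\kappa\delta),8d_k/(\kappa\delta))$. By (5.4) and (5.5), the point $z_k$ is within $C_0\delta$ of some $\gamma_j$ with $i\le j\le i+h_k/2$.

The $h_k$ are distinct and larger than $N_1$, and all but boundedly many are at most $c_1M$. Their number tends to infinity with $J$. Given $\eta>0$, the bound (5.6) therefore provides, for large $J$, an index $k$ such that $h=h_k\le c_1M$ and $\Delta_h(i)\le\eta$.

Set $x'_e=\gamma_{i+eh/N_1}$ for $0\le e\le N_1$, and $\tau=D^*(\gamma_i,\gamma_{i+h})$. Then $\tau\ge\kappa\delta h$ and $4d_k\le\tau\le8C_0d_k/\kappa$. As $\eta\to0$ with $N_1$ fixed, consecutive points are at distance $(1+o(1))\tau/N_1$. The triangle inequality then gives
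$$D^*(x'_e,x'_{e'})=(1+o(1))\,|e-e'|\,\tau/N_1 .$$

We choose $N_1$ so large that $C_0\delta h/N_1\le w_k/(200N_\kappa)$. This is possible uniformly in $k$, because $w_k\ge c_\kappa d_k$. Let $N=\lceil w_kN_1/(50\tau)\rceil$, so that $N_\kappa\le N\le N_1/2$. Let $x_0,\dots,x_N$ be consecutive points $x'_e$, starting with the first one at or after $\gamma_j$.

For $\eta$ small enough, the following holds.

- The point $x_0$ is within $w_k/10$ of $z_k$.
- The distance $l=D^*(x_0,x_N)$ belongs to $[w_k/100,w_k/30]$.
- Consecutive points are at distance at most $(1+1/N)l/N$.
- By (5.4), $f$ varies by at most $\kappa^2\tau/N_1\le\kappa l/N$ between consecutive points.

For $J$ large we have $f(x_e)>l$. Let $y_e$ be the point at distance $l$ from $x_e$ on a geodesic to $o$. Then
$$D^*(x_{e'},y_e)\ge f(x_{e'})-f(y_e)\ge l-\kappa|e-e'|\,l/N .$$
We have built a comb that Lemma 5.2 forbids. ∎

## 6. Identification of the limits

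We return to a subsequential limit $D$ as in Section 3.3.

### 6.1. The Brownian cactus

*Proof of Theorem 2(2).* In this regime $\log\ell\sim\frac12\log n$. Take $m\le\ell$ from Lemma 4.4, and set $\varepsilon_n=C\log\log\ell/\log\ell$. Our assumption reads $\varepsilon_nk_n^{1/4}\to0$.

Fix $y>0$ and let $h=\lfloor ya_n\rfloor$. Cut the exit subtrees at depth $h$ into blocks of $m$, and let $\Sigma$ be the sum of the widths of the complete blocks. By Section 4.2, the set of exit points at depth $h$ has diameter at most $\Sigma+4m$ in the quadrangulation.

The variable $\Sigma$ depends only on the tree pruned at depth $h+m+1$, and $\mathbb E^\uparrow[\Sigma]\le\varepsilon_n\ell$. Consider the event that $\Sigma>\eta a_n$ in $T_n$, while the exit subtrees at depth $h+m+1$ contain at least $\delta n$ vertices. By Corollary 3.4, its probability is at most
$$C\frac{\sqrt n}{\delta\ell}\cdot\frac{\varepsilon_n\ell}{\eta a_n}\le\frac{C\varepsilon_nk_n^{1/4}}{\delta\eta}\longrightarrow0 .$$
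Recall that $m=o(a_n)$. On the event $\{\min Z<-y\}$, the condition on the number of vertices holds for some $\delta>0$ and all large $n$. On this event, the diameter of the set of exit points is thus $o(a_n)$ in probability.

Fix $t\in[0,1]$, and let $-y_0$ be the minimum of $Z$ on the branch from the root to $t$. Suppose that $y$ is rational, with $\min Z<-y<-y_0$. For large $n$, the corners $0$ and $\lfloor2nt\rfloor$ lie outside the exit subtrees at depth $h$. So the first corner with label $-h$ on each of their chains of successors belongs to an exit point. This gives $D(0,t)\le Z_t+2y$.

Letting $y\downarrow y_0$, we get $D(0,t)\le D^{\mathrm c}(0,t)$. If $-y_0=\min Z$, the same bound follows from $D\le D^\circ$.

Thus the lower bound in (2.1) is sharp up to $o(a_n)$, in probability, for the corners $0$ and $\lfloor2nt\rfloor$. By re-rooting $T_n$, the same holds for any two fixed times. By continuity, $D=D^{\mathrm c}$ almost surely. ∎

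### 6.2. The Brownian sphere

We now assume that $k_n/(\log n)^{12}\to\infty$. As before we write $\Lambda=\log(1/r)$.

Given $a,b\in\mathcal T$, an *$r$-hill* is an excursion interval of $Z$ above the level $Z_a+5r$ along $[\![a,b]\!]$ which reaches $Z_a+6r$. We bound separately the cost of going around the hills and the cost of the rest of the branch. Let $(\zeta_i)$ now denote i.i.d. points of $\mathcal T$, sampled from its mass measure independently of everything else.

**Lemma 6.1.** *There is a sequence $\mathcal R=\{x2^{-j}:j\ge1\}$ such that the following holds almost surely for all small $r\in\mathcal R$. Let $a$ and $b$ be among the first $\lceil r^{-6}\rceil$ points $\zeta_i$, with $D^{\mathrm c}(a,b)<r$. Then:*

1. *$Z_a+5r$ is not the value of a local minimum of $Z$ along $[\![a,b]\!]$;*
2. *there are at most $\Lambda^2$ $r$-hills;*
3. *the $D^*$-distances between the two ends of each of the remaining pieces of $[\![a,b]\!]$ sum to at most $50r\Lambda^2$.*

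*Proof.* We first work under $\mathbf N$. By re-rooting we may take $a$ to be the root, and $b$ to be sampled from the mass measure. We use Bismut's decomposition, see [LG99]. The length of $[\![a,b]\!]$ is distributed according to a multiple of the Lebesgue measure. The labels along it form a Brownian motion. The subtrees grafted on its left whose labels drop by more than $r$ arrive as an independent Poisson process with rate $Cr^{-2}$.

Since $D^{\mathrm c}(a,b)<r$, this Brownian motion stays above $-r$ and ends below $r$. Before it hits $-r$, its number of upcrossings from $5r$ to $6r$ is geometric. The time that it spends below $6r$, divided by $r^2$, has an exponential tail. So does the number of the above subtrees grafted during this time. None of these laws depends on $r$. Thus both counts are at most $\Lambda^2$, except with probability $Ce^{-c\Lambda^2}$. Property (1) holds almost surely.

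Cut the remaining pieces at the roots of these subtrees. We obtain at most $2\Lambda^2+1$ segments, whose ends have labels at most $6r$. The labels on the contour interval along the left of each segment are at least $-2r$. Its ends are therefore at $D^*$-distance at most $16r$, which gives (3).

Restrict $\mathbf N$ to trees with bounded diameter and with mass in a compact subset of $(0,\infty)$. A union bound and the Borel–Cantelli lemma prove the claim under $\mathbf N$, for each fixed $x$. By scaling and Fubini's theorem, it holds for the normalised excursion for almost every $x$. ∎

**Lemma 6.2.** *Almost surely, the following holds for all small $r\in\mathcal R$. Let $a,b\in\mathcal T$ satisfy $D(a,b)<r$ and property (1) above. Then the ends $a'$ and $b'$ of every $r$-hill satisfy $D^*(a',b')\le Cr\Lambda^2$.*

*Proof.* **A good event.** Fix $r$. Let $R=2^J$ be the power of $2$ in $[ra_n,2ra_n)$, and let $A=\Lambda^2$. We have $R/\ell\ge crk_n^{1/4}$ and $J\le C\log n$. Our assumption on $k_n$ thus ensures that $R\ge\ell J^3$ for large $n$.

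Consider the trees obtained by re-rooting $T_n$ at the corners $\lfloor2nir^5\rfloor$, for $0\le i\le r^{-5}$. Let $E_{n,r}$ be the following event. In each of these trees, and for each $h\in\{R,2R,\dots,\lfloor r^{-2}\rfloor R\}$, either the depth $h$ is $(R,A)$-regular, or the exit subtrees at depth $h+6R$ contain fewer than $r^5n$ vertices.

By Corollary 3.4 and (4.1), and since $a_n^2\asymp\ell\sqrt n$,
$$\limsup_n\mathbb P(E_{n,r}^c)\le Cr^{-14}e^{-c\Lambda^2}.$$
By Fatou's lemma and the Borel–Cantelli lemma, almost surely, for all small $r\in\mathcal R$, the event $E_{n,r}$ holds for infinitely many $n$.

Fix such an $r$ and restrict to these values of $n$. We take $r$ so small that $\max Z-\min Z<1/r$ and that $Z$ oscillates by less than $r/2$ on intervals of length $2r^5$.

**Re-rooting in the hill.** If $Z_a-\min Z\le20r$, then $D^*(a',b')\le50r$ by the definition of $D^\circ$. Assume the contrary.

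Choose vertices $\mathsf a_n$ and $\mathsf b_n$ converging to $a$ and $b$, and a geodesic $\gamma_n$ of $Q_n$ between them. For large $n$, it has length less than $ra_n$ and it avoids $v_\star$. Choose also a vertex of $[\![\mathsf a_n,\mathsf b_n]\!]$ converging to a highest point of the hill. Re-root $T_n$ at a corner from our list which is nearest to a corner of this vertex.

Let $y_n=\lfloor(Z_a+5r)a_n\rfloor$. Here and below, levels refer to the original labels. The labels on the branch between the chosen vertex and the new root exceed $y_n$.

Let $\mathsf a'_n$ and $\mathsf b'_n$ be the first vertices with label $y_n$ on the branches from the new root to $\mathsf a_n$ and to $\mathsf b_n$. They are distinct exit points of the re-rooted tree, and they lie on $[\![\mathsf a_n,\mathsf b_n]\!]$ on either side of the chosen vertex. By property (1), they converge to $a'$ and $b'$.

Choose a multiple $h$ of $R$ such that the level $y'_n$ corresponding to the depth $h$ satisfies
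$$\max_{\gamma_n}L\le y'_n<\max_{\gamma_n}L+R .$$
Then $L(\mathsf a_n)\le y'_n<y_n$ and $R\le h\le r^{-2}R$. The labels of $\gamma_n$ lie in $(y'_n-2R,y'_n]$.

Moreover $y'_n-6R\ge L(\mathsf a_n)-12ra_n$. The $2nr^5$ corners that follow a corner with minimal label therefore lie in exit subtrees at depth $h+6R$. So these subtrees contain at least $r^5n$ vertices, and the depth $h$ is regular.

**Going around the hill.** Apply Corollary 4.3 to $\gamma_n$. Every exit subtree at level $y_n$ which reaches the level $y'_n-R$ contains a deep exit point at level $y'_n$. Hence one of the two cyclic arcs between $\mathsf a'_n$ and $\mathsf b'_n$ contains at most $3C_1A$ such subtrees.

Follow the contour along this arc, skipping these subtrees. We obtain at most $3C_1A+1$ contour intervals, whose ends have label $y_n$ and whose labels all exceed $y'_n-R$. Each of them ends at the vertex where the next one starts.

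Pass to the limit along a subsequence. Each interval costs at most $14r$ for $D^\circ$, and so $D^*(a',b')\le14r(3C_1A+1)$. ∎

*Proof of Theorem 2(1).* Let $r\in\mathcal R$ be small, and let $a$ and $b$ be among the first $\lceil r^{-6}\rceil$ points $\zeta_i$. If $D(a,b)<r$, then $D^{\mathrm c}(a,b)<r$ by (3.3). The two lemmas then give $D^*(a,b)\le Cr\Lambda^4$.

By the Hölder continuity of $Z$, these points are $(r/4)$-dense for $D^*$, and hence for $D$. So for all $a,b\in\mathcal T$ and all small $r\in\mathcal R$,
$$D(a,b)<r/2\quad\Longrightarrow\quad D^*(a,b)\le Cr\log^4(1/r).$$
It follows that $D$ is a distance on $\mathbb S$, and that $D^*\le D\log^5(1/D)$ whenever $D$ is small enough.

Let $\gamma$ be a $D$-geodesic between two points $x$ and $y$, parametrised by $[0,D(x,y)]$. It satisfies the regularity assumption of Theorem 3 with $\beta=5$. The function $Z-\min Z$ is the $D^*$-distance to a point, and it is $1$-Lipschitz along $\gamma$ by (3.3). Theorem 3 gives $D^*(x,y)\le D(x,y)$.

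Hence $D=D^*$ for every subsequential limit, and $a_n^{-1}Q_n$ converges to the Brownian sphere. ∎
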